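# A SHORT ANALYSIS OF TOP TO BOTTOM-$k$ SHUFFLES

Claude

*Autonomous unpublished manuscript*

The top to bottom-$k$ shuffle reinserts the top card of an $n$-card deck at a uniformly chosen place among the last $k$. We give a short proof of Goel's theorem on its total variation mixing time, in the stronger form found by Jonasson: the order is $n^3k^{-2}\log n$ for every $k$. All the upper bounds come from one identity, an exact formula for the expected meeting time of the two copies of a card in a coupling. The same identity shows that there is a cut-off at $k\log n$ whenever $k\ge 2n/3$. We also recover Goel's bounds for the symmetrized and lazy shuffles.

**1. Introduction.** Take the top card off a deck of $n$ cards and put it back in one of the bottom $k$ positions, each with probability $1/k$. The case $k=n$ is the top to random shuffle, which needs $n\log n$ steps [1]. The case $k=2$ is the Rudvalis shuffle, which needs order $n^3\log n$ steps by results of Hildebrand [8] and Wilson [13]. Jiang [9] has recently found its cut-off profile. The family in between was studied by Goel [7] and Jonasson [10].

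To be precise, a deck is a permutation $x\in S_n$, and $x(i)$ is the card in position $i$, counted from the top. Let $\sigma_l$ be the cycle $(1\,2\,\cdots\,l)$, so that $x\sigma_l$ is the deck $x$ with its top card moved to position $l$. For $2\le k\le n$, where $k$ may depend on $n$, let $q$ be the uniform measure on $\{\sigma_l:n-k<l\le n\}$. Put $q^*(g)=q(g^{-1})$, and define the symmetrized and lazy shuffles by

$$\tilde q=\tfrac12(q+q^*),\qquad \hat q=\tfrac12(q+\delta_e).$$

We write $T$ and $T_2$ for the total variation and $L^2$ mixing times. The letters $A$ and $B$ stand for positive absolute constants.

THEOREM 1.1. *The shuffle $q$ has the following properties.*

(1) *For all $2\le k\le n$,*
$$A\,\frac{n^3}{k^2}\log n\le T(q)\le B\,\frac{n^3}{k^2}\log n.$$

(2) *If $k\ge 2n/3$, there is a total variation cut-off at time $k\log n$.*

This contains the main theorem of Goel [7, Theorem 1.1], which makes four assertions:

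- there is a cut-off at $n\log n$ when $k\ge n-\sqrt{(n\log n)/2}$;
- $A(c)\,n\log n\le T(q)\le B(c)\,n^2\log^2n$ when $k\ge cn$;
- $A(C)\,n^3\le T(q)\le B(C)\,n^3\log n$ when $k\le C$;
- $T(q)$ has order $n^3\log n$ when $k=2,3$.

The first follows from (2), because $k/n\to1$ in that range. The other three follow from (1).

Part (1) is due to Jonasson [10], whose constants for $k=o(n)$ are much better than ours. Part (2) appears to be new outside Goel's range. It answers Jonasson's question [10, Section 4.1.1] of whether the shuffle with $k=0.9n$ is faster than the one with $k=n$: it is.

The proof of Theorem 1.1 is complete at the end of Section 3. The remaining sections treat the two variants.

THEOREM 1.2. *For all $2\le k\le n$, the symmetrized shuffle satisfies:*

(1) $T(\tilde q)\le T_2(\tilde q)\le B\,n(n-k+1)^2\log n$;

(2) $T(\tilde q)\ge A(n-k)^2$ *and* $T_2(\tilde q)\ge A\,n^3k^{-2}\log n$.

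THEOREM 1.3. *The lazy shuffle has the following properties.*

(1) *Both parts of Theorem 1.1 hold for $\hat q$, with the cut-off at $2k\log n$.*

(2) *For all $2\le k\le n$, $T_2(\hat q)\le B\,n(n-k+1)^2\log n$.*

These contain Theorems 1.2 and 1.3 of [7]. Indeed, $n(n-k+1)^2\log n$ never exceeds $n^3\log n$, and it is at most $(C+1)^2n\log n$ when $k\ge n-C$.

The main simplification is in the upper bound of Theorem 1.1. Goel uses two couplings and three separate analyses, one of them through the central limit theorem. Jonasson observes that a card seen in a rotating frame performs a mean zero walk, and he estimates the coupling time through an exit time of such a walk. We use the coupling from [7, Lemma 3.2] and the same mean zero property, but we make no approximation. The expected meeting time of a card turns out to be an explicit function of gambler's ruin type, and checking this takes one step of the chain (Lemma 3.1). A standard drift argument then covers every $k$ at once, including the cut-off.

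For the lower bound, Goel uses a limit theorem of Wilmer [12], and a lifted chain whose eigenvalue is located by Newton's method. We follow Wilson's second moment method [13, 14] with the eigenvector found by Jonasson [10]. An approach through approximate eigenvectors is given in [11] for $k=2$. By letting the variance grow linearly in time, we need only a rough one-sided bound on the eigenvalue. A fixed point argument supplies it, as it does for $k=2$ in [9]. For large $k$ we use the classical coupon collector argument [1, 7].

The upper bounds in Theorems 1.2 and 1.3(2) follow Goel's plan of comparison with random transpositions, using the methods of Diaconis and Saloff-Coste [4, 5]. The lower bounds in Theorem 1.2 come from two explicit test functions, and so do not depend on Wilson's analysis of the symmetrized Rudvalis shuffle.

Section 2 fixes notation. Sections 3, 4 and 5 prove Theorems 1.1, 1.2 and 1.3 in that order.

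**2. Notation and basics.** Throughout, $m=n-k$ and $u$ is the uniform measure on $S_n$. A probability measure $p$ on $S_n$ drives the walk that starts at the identity $e$ and is multiplied on the right by independent samples from $p$. Its law at time $t$ is the convolution power $p^t$. Norms and inner products of functions are taken in $L^2(u)$. Set

$$\|p-u\|_{\rm TV}=\max_{\Gamma\subset S_n}|p(\Gamma)-u(\Gamma)|,\qquad d_2(p)=\|p/u-1\|.$$

Then $T(p)$ is the first $t$ with $\|p^t-u\|_{\rm TV}\le 1/(2e)$, and $T_2(p)$ is the first $t$ with $d_2(p^t)\le1/e$. Both distances are nonincreasing in $t$, and $1\le T\le T_2$. A *cut-off at $t_n$* means that, for each $\varepsilon\in(0,1)$, the total variation distance tends to $1$ at time $\lfloor(1-\varepsilon)t_n\rfloor$ and to $0$ at time $\lceil(1+\varepsilon)t_n\rceil$.

Since $(p^*)^t(g)=p^t(g^{-1})$, a walk and its reversal are equally far from $u$ at all times. We also use the coupling inequality: if $X_t$ has law $p^t$ and $X'_t$ has law $u$, then $\|p^t-u\|_{\rm TV}\le\mathbb P(X_t\ne X'_t)$.

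Limits are taken as $n\to\infty$ and are uniform over the stated range of $k$. Lemmas 3.2, 4.1 and 4.2 show that all three walks converge to $u$ for every $n$ and $k$. After adjusting $A$ and $B$, it is therefore enough to prove the theorems for large $n$.

**3. Proof of Theorem 1.1.** We work with the reversed walk $X_t$, driven by $q^*$. Call the bottom $k$ cards the *pool*. At each step a uniformly chosen card of the pool is *drawn* and placed on top. The deck thus lists first the cards that have been drawn, in order of their latest draw, and then the other cards in their original order.

The *height* of the card in position $i$ is $y=\max(m+1-i,0)\in\{0,\dots,m\}$. The pool consists of the cards of height $0$. The height of a given card is a Markov chain:

$$y\to y-1\quad\text{if }y>0,\qquad\qquad 0\to\begin{cases}m&\text{with probability }1/k,\\ 0&\text{with probability }1-1/k.\end{cases}\tag{3.1}$$

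Let $X'_t$ be a second deck, started from $u$, and couple the two decks as follows. At each step choose a bijection between the two pools that fixes every card they share. Draw a uniform card from the first pool, and draw its image from the second. Each deck then moves according to $q^*$.

Call a card *settled* once it has been drawn from both decks at the same step. From then on it has the same height in both decks and is always drawn from both together. When every card is settled, the latest draws agree, and so $X_t=X'_t$.

Define

$$G(y,y')=\frac{y+y'}2+\frac{n}{2k(k-1)}\,h(n-h),\qquad h=|y-y'|.$$

Note that $G\ge0$ and $G(0,0)=0$. The next lemma says that $G$ is exactly the expected time until a card lies in both pools.

LEMMA 3.1. *Suppose that a card has heights $(y,y')\ne(0,0)$ in the two decks. Then the expected change in $G$ over the next step is $-1$.*

PROOF. If both heights are positive, both drop by one, and so does $G$.

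Otherwise we may assume by symmetry that $(y,y')=(0,h)$ with $h\ge1$. The next pair is $(0,h-1)$ with probability $1-1/k$, and $(m,h-1)$ with probability $1/k$. The expected change in the first term of $G$ is

$$\frac12\Big(\frac mk-1\Big)=\frac n{2k}-1.$$

The new difference of heights is $h-1$ in the first case and $m-h+1=n-(h+k-1)$ in the second. Since $F(h)=h(n-h)$ satisfies $F(n-h)=F(h)$, the new value of $F$ is $F(h+\xi)$, where $\xi=-1$ in the first case and $\xi=k-1$ in the second. Now $\mathbb E\xi=0$ and $\mathbb E\xi^2=k-1$, so

$$\mathbb EF(h+\xi)=F(h)-(k-1).$$

Hence the expected change in the second term of $G$ is $-n/(2k)$. The two changes add up to $-1$. $\square$

LEMMA 3.2. *Let $K=\max\{k,\ k/10+\max G\}$. For all $t\ge0$,*

$$\|q^t-u\|_{\rm TV}\le\frac{10nK}{k}\,e^{-t/K}.$$

*Moreover, $K\le2n^3/k^2$ always, and $K=k$ if $k\ge\max(2n/3,16)$.*

PROOF. Fix a card. Let $W_t=0$ if it is settled at time $t$. Otherwise let $W_t=k/10+G(y,y')$, where $y,y'$ are its heights at time $t$. Thus $0\le W_t\le K$.

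If the card is unsettled and $(y,y')\neq(0,0)$, it cannot settle at the next step. By Lemma 3.1, the conditional mean of $W_{t+1}$ is then $W_t-1$. If it is unsettled and $(y,y')=(0,0)$, it settles with probability $1/k$ and otherwise keeps its heights. The conditional mean is then $(1-1/k)W_t$.

In every case the conditional mean is at most $(1-1/K)W_t$, so $\mathbb EW_t\le Ke^{-t/K}$. An unsettled card has $W_t\ge k/10$. Markov's inequality, a sum over the $n$ cards and the coupling inequality give the first claim.

Since $h(n-h)\le n^2/4$, we have $\max G\le m+n^3/(4k^2)$. Hence $K\le n+n^3/(4k^2)\le 2n^3/k^2$. If $k\ge2n/3$, then $h\le m\le k/2$, so $h(n-h)\le mk\le k^2/2$. Using $n\le 3k/2$, we get

$$\max G\le\frac k2+\frac{3k^2}{8(k-1)},$$

which is at most $9k/10$ when $k\ge16$. $\square$

We turn to the lower bounds. Each of the next two lemmas gives a small set, independent of $t$, in which the deck is likely to be found.

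LEMMA 3.3. *If $k\le n/100$, there is a set $\Gamma\subset S_n$ with $u(\Gamma)\le32/\sqrt n$ such that*

$$\mathbb P(X_t\notin\Gamma)\le\frac{4\log n}{\sqrt n}\qquad\text{for all }t\le\frac{n^3\log n}{1000k^2}.$$

PROOF. By (3.1), the function $y\mapsto\lambda^{-y}$ is an eigenfunction of the height chain, with eigenvalue $\lambda$, provided that

$$\lambda^{-m}=1+k(\lambda-1).\tag{3.2}$$

To solve this equation, consider on the complex disc $|z|\le7/n$ the functions

$$w=k(e^z-1),\qquad \psi(z)=kz-\log(1+w).$$

On this disc $|w|\le2k|z|\le14k/n<1/2$, and therefore

$$|\psi(z)|\le|kz-w|+|w-\log(1+w)|\le k|z|^2+|w|^2\le\frac{250k^2}{n^2}\le\frac1{40}.$$

So $z\mapsto(2\pi i+\psi(z))/n$ maps the disc into itself. By Brouwer's theorem it has a fixed point $z$, which is nonzero since $\psi(0)=0$. Then $mz=2\pi i-\log(1+w)$, so $\lambda=e^z\ne1$ solves (3.2). Because $\operatorname{Re}z=\operatorname{Re}\psi(z)/n$ and $\lambda$ is an eigenvalue of a Markov chain,

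$$e^{-250k^2/n^3}\le|\lambda|\le1.$$

In particular, $|\lambda^{-y}|\le2$ for $0\le y\le m$.

Let $y_c(x)$ be the height of card $c$ in the deck $x$, and put

$$\Phi(x)=\sum_{c=1}^n a_c\lambda^{-y_c(x)},\qquad a_c=\lambda^{y_c(e)}.$$

Then $|a_c|\le1$, $\Phi(e)=n$ and $\mathbb E[\Phi(X_{t+1})\mid X_t]=\lambda\Phi(X_t)$. If card $c$ is drawn at the next step, then $\Phi(X_{t+1})$ equals a function of $X_t$ alone plus $a_c(\lambda^{-m}-1)=a_cw$. Consequently,

$$\operatorname{Var}\Phi(X_{t+1})\le|\lambda|^2\operatorname{Var}\Phi(X_t)+|w|^2\le \operatorname{Var}\Phi(X_t)+196k^2/n^2.$$

For $t$ in the stated range we conclude that

$$|\mathbb E\Phi(X_t)|=n|\lambda|^t\ge n^{3/4},\qquad\operatorname{Var}\Phi(X_t)\le n\log n.$$

Under $u$, the variables $V_c=\lambda^{-y_c}$ are exchangeable. They have mean zero, by stationarity and $\lambda\ne1$. Their sum does not depend on the deck, so it is zero. With $v=\mathbb E_u|V_c|^2\le4$, it follows that $\mathbb E_uV_c\overline{V_{c'}}=-v/(n-1)$ for $c\neq c'$. Hence

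$$\mathbb E_u|\Phi|^2=\frac v{n-1}\Big(n\sum_c|a_c|^2-\Big|\sum_ca_c\Big|^2\Big)\le8n.$$

Take $\Gamma=\{|\Phi|\ge n^{3/4}/2\}$ and apply Chebyshev's inequality under both measures. $\square$

LEMMA 3.4. *Let $\varepsilon\in(0,1)$ and $j=\lceil k^\varepsilon/4\rceil$. Let $\Gamma$ be the set of decks whose last $j$ cards are in increasing order. Then $u(\Gamma)=1/j!$, and*

$$\mathbb P(X_t\notin\Gamma)\le8k^{-\varepsilon}\qquad\text{for all }t\le(1-\varepsilon)k\log k.$$

PROOF. Let $Z$ count the cards of the initial pool that have not been drawn by time $t$. These cards lie at the very bottom in increasing order, so $Z\ge j$ implies $X_t\in\Gamma$. The mean of $Z$ is

$$\mu=k(1-1/k)^t\ge ke^{-t/(k-1)}\ge k^{\varepsilon-1/(k-1)}\ge k^\varepsilon/2.$$

Two given cards of the initial pool both remain undrawn with probability $(1-2/k)^t\le(1-1/k)^{2t}$. Hence $\operatorname{Var}Z\le\mu$, and

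$$\mathbb P(Z<j)\le\mathbb P(Z<\mu/2)\le4/\mu\le 8k^{-\varepsilon}.\qquad\square$$

PROOF OF THEOREM 1.1. (1) In Lemma 3.2 we have $10nK/k\le3n^4$. So the distance at time $\lceil5K\log n\rceil$ is at most $3/n$, and $K\le2n^3/k^2$ gives the upper bound. For $k\le n/100$ the lower bound is Lemma 3.3. For $k>n/100$ it is Lemma 3.4 with $\varepsilon=1/2$, since $k\log k$ then has the same order as $n^3k^{-2}\log n$.

(2) For large $n$, Lemma 3.2 reads

$$\|q^t-u\|_{\rm TV}\le10ne^{-t/k}.$$

This tends to $0$ for $t\ge(1+\varepsilon)k\log n$. Also $(1-\varepsilon)k\log n\le(1-\varepsilon/2)k\log k$ for large $n$. By Lemma 3.4, the distance tends to $1$ for $t\le(1-\varepsilon)k\log n$. $\square$

**4. Proof of Theorem 1.2.** From now on, functions are real valued. Let $R_gf(x)=f(xg)$, and associate to a measure $p$ the operator $\sum_gp(g)R_g$. Then $d_2(p^t)$ is the Hilbert–Schmidt norm of the $t$th power of this operator, restricted to functions of mean zero.

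Write $Q$ and $\tilde Q$ for the operators of $q$ and $\tilde q$. The operator $\tilde Q$ is self-adjoint, with eigenvalues $1=\beta_0\ge\beta_1\ge\cdots\ge\beta_{n!-1}$. We put $\gamma_i=1-\beta_i$, and note that

$$d_2(\tilde q^{\,t})^2=\sum_{i\ge1}\beta_i^{2t}.$$

For a given $f$, let $\rho(g)=\|R_gf-f\|$. The $R_g$ are isometries with $R_gR_{g'}=R_{gg'}$. Hence $\rho(gg')\le\rho(g)+\rho(g')$ and $\rho(g^{-1})=\rho(g)$. With $\rho_l=\rho(\sigma_l)$, the Dirichlet form is

$$\mathcal E(f)=\langle f,(I-\tilde Q)f\rangle=\langle f,(I-Q)f\rangle=\frac1{2k}\sum_{l=m+1}^n\rho_l^2.$$

Let $r$ be the random transposition measure, which gives mass $1/n$ to $e$ and mass $2/n^2$ to each transposition. Its Dirichlet form is $\mathcal E_r(f)=n^{-2}\sum_{i<j}\rho((i\,j))^2$. Diaconis and Shahshahani [6] proved that this walk mixes in $L^2$ after $\frac12n\log n+O(n)$ steps; see also [3, Chapter 3D]. We use only the consequence

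$$d_2(r^s)\to0\qquad\text{for }s=\lceil n\log n\rceil.\tag{4.1}$$

4.1. *The ends of the spectrum.* As in [7], the least eigenvalue is controlled by a loop of odd length.

LEMMA 4.1. *Every eigenvalue satisfies $\beta_i\ge-1+\eta$, where $\eta=1/(2n(m+1)^2)$.*

PROOF. Let $l$ be the odd member of $\{m+1,m+2\}$, and put $R=R_{\sigma_l}$. Since $R^l=I$, we have $2f=\sum_{j=0}^{l-1}(-R)^j(f+Rf)$. So $\|f+Rf\|\ge2\|f\|/l$, and

$$\langle f,(I+\tilde Q)f\rangle=\frac1{2k}\sum_{j=m+1}^n\|f+R_{\sigma_j}f\|^2\ge\frac{2\|f\|^2}{kl^2}\ge\eta\|f\|^2.\qquad\square$$

LEMMA 4.2. *We have $\mathcal E_r\le M\mathcal E$, where $M=720(m+1)^2$.*

PROOF. Fix $f$, and put $b_1=0$ and $b_j=\rho((1\,j))$ for $j\ge2$. The identity $(i\,j)=(1\,i)(1\,j)(1\,i)$ for $1<i<j$ shows that $\rho((i\,j))^2\le5(b_i^2+b_j^2)$ for all $i<j$. Thus $\mathcal E_r(f)\le(5/n)\sum_jb_j^2$.

For $j\ge m+2$ we use $(1\,j)=\sigma_j\sigma_{j-1}^{-1}$. This gives $b_j\le\rho_j+\rho_{j-1}$, and so $\sum_{j\ge m+2}b_j^2\le8k\,\mathcal E(f)$.

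By averaging, some $l$ with $m<l<n$ satisfies $\rho_l^2+\rho_{l+1}^2\le8\mathcal E(f)$. Let $\tau=(1\ \ l+1)=\sigma_{l+1}\sigma_l^{-1}$. For $2\le j\le m+1$ we have $(1\,j)=\tau\sigma_l^{j-1}\tau\sigma_l^{1-j}\tau$. Hence

$$b_j\le(2m+3)(\rho_l+\rho_{l+1})\le12(m+1)\sqrt{\mathcal E(f)}.$$

Altogether, $\sum_jb_j^2\le144\,n(m+1)^2\mathcal E(f)$. $\square$

4.2. *Upper and lower bounds.* Let $s=\lceil n\log n\rceil$ and $t_0=4Ms$. By Lemma 4.2 and the minimax principle, each $M\gamma_i$ is at least the corresponding eigenvalue of $\mathcal E_r$. For every $\gamma\ge0$ we have

$$e^{-4s\gamma}\le(1-\gamma)^{2s}+e^{-2s},$$

as one sees by treating $\gamma\le1/2$ and $\gamma>1/2$ separately. By (4.1), therefore,

$$H:=\sum_{i\ge1}e^{-t_0\gamma_i}\le d_2(r^s)^2+n!\,e^{-2s}\longrightarrow0.\tag{4.2}$$

PROOF OF THEOREM 1.2(1). The trace of $\tilde Q^{t_0+1}$ is nonnegative and $t_0+1$ is odd. So $\sum_{\beta_i<0}|\beta_i|^{t_0+1}\le1+H$. Together with Lemma 4.1, this gives

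$$d_2(\tilde q^{\,t_0})^2\le H+(1+H)e^{-\eta(t_0-1)}\longrightarrow0.$$

Thus $T_2(\tilde q)\le t_0$ for large $n$, and $t_0$ has order $n(m+1)^2\log n$. $\square$

PROOF OF THEOREM 1.2(2). Let $p_c=x^{-1}(c)$ be the position of card $c$. Multiplication by $\sigma_l$ sends position $1$ to $l$, lowers each of the positions $2,\dots,l$ by one, and fixes the others.

We first show that $T(\tilde q)\ge m^2/(8\pi^2)$. This is trivial for $m\le8$, so let $m\ge9$. Put $f=\sin(2\pi(p_1-1)/m)$ if $p_1\le m$, and $f=0$ otherwise. Then $f$ has mean zero and $\|f\|^2=m/(2n)$. For $l>m$, the move $\sigma_l$ changes $f$ only when $2\le p_1\le m+1$, and then by at most $2\pi/m$. Hence

$$\gamma_1\le\frac{\mathcal E(f)}{\|f\|^2}\le\frac{4\pi^2}{m^2}\le\frac12.$$

Take a mean zero eigenfunction for $\beta_1$, and evaluate its image under $\tilde Q^t$ at a point where its modulus is largest. This gives

$$2\|\tilde q^{\,t}-u\|_{\rm TV}\ge\beta_1^t\ge e^{-2\gamma_1t}.$$

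So $T(\tilde q)\ge1/(2\gamma_1)\ge m^2/(8\pi^2)$.

For the second bound, put

$$f_j=\sin\frac{2\pi(p_{2j-1}-p_{2j})}n,\qquad1\le j\le\lfloor n/2\rfloor.$$

Exchanging the labels $2j-1$ and $2j$ negates $f_j$ and fixes the other functions in this list. So the $f_j$ have mean zero and are orthogonal. Also $\|f_j\|^2=n/(2(n-1))\ge1/2$ for $n\ge3$.

Modulo $n$, the move $\sigma_l$ sends position $p$ to $p-1+\delta(p)$. Here $\delta(1)=l-n$, $\delta(p)=1$ for $p>l$, and $\delta(p)=0$ otherwise. For $l>m$, the mean of $\delta(p)^2$ over $p$ is at most $k^2/n$. The common shift by $-1$ does not affect $f_j$, so

$$\mathcal E(f_j)\le\frac12\Big(\frac{2\pi}n\Big)^2\frac{4k^2}n\le\theta\|f_j\|^2,\qquad\text{where }\theta=\frac{16\pi^2k^2}{n^3}.$$

For large $n$ we have $\theta\le1/2$. Jensen's inequality, applied to the spectral measure of each $f_j$, now yields

$$d_2(\tilde q^{\,t})^2\ge\sum_j\frac{\langle f_j,\tilde Q^{2t}f_j\rangle}{\|f_j\|^2}\ge\lfloor n/2\rfloor(1-\theta)^{2t}\ge\lfloor n/2\rfloor e^{-4\theta t}.$$

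Therefore $T_2(\tilde q)\ge(4\theta)^{-1}\log\lfloor n/2\rfloor$. $\square$

**5. Proof of Theorem 1.3.** The reversed lazy walk is $X_{N_t}$, where $N_t$ is binomial$(t,1/2)$ and independent of $X$.

PROOF OF THEOREM 1.3(1). For any integer $t'\ge0$,

$$\|\hat q^{\,t}-u\|_{\rm TV}\le\mathbb P(N_t<t')+\|q^{t'}-u\|_{\rm TV}.$$

For the general upper bound take $t'=\lceil5K\log n\rceil$ and $t=3t'$. For the cut-off take $t'=\lceil(1+\varepsilon/2)k\log n\rceil$ and $t=\lceil2(1+\varepsilon)k\log n\rceil$. In both cases the right side tends to $0$, by the law of large numbers and Lemma 3.2.

The sets $\Gamma$ in Lemmas 3.3 and 3.4 do not depend on time, and $N_t\le t$. So both lemmas hold as stated for the lazy walk, which gives the general lower bound.

Finally, let $k\ge2n/3$ and $t=\lfloor2(1-\varepsilon)k\log n\rfloor$. Then $N_t\le(1-\varepsilon/2)k\log k$ with probability tending to $1$. Lemma 3.4, applied with $\varepsilon/2$, shows that the distance at time $t$ tends to $1$. $\square$

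For the $L^2$ bound we pass to singular values, as in [5]. We use a standard case of Hölder's inequality for Schatten norms [2, Chapter IV]: if a square matrix $L$ has singular values $s_i$, then $\|L^t\|_{\rm HS}^2\le\sum_is_i^{2t}$ for every integer $t\ge1$.

PROOF OF THEOREM 1.3(2). Let $L$ be the restriction of $(I+Q)/2$ to functions of mean zero. Since $\|Qf\|\le\|f\|$,

$$\|Lf\|^2\le\tfrac12\|f\|^2+\tfrac12\langle f,Qf\rangle=\|f\|^2-\tfrac12\mathcal E(f).$$

By the minimax principle, the singular values of $L$ satisfy $s_i^2\le1-\gamma_i/2$ for $i\ge1$. Hence, by (4.2),

$$d_2(\hat q^{\,2t_0})^2\le\sum_{i\ge1}(1-\gamma_i/2)^{2t_0}\le H\longrightarrow0.$$

So $T_2(\hat q)\le2t_0$ for large $n$. $\square$
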